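\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,indentfirst}

\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Claim}{Claim}
\newtheorem*{Remark}{Remark}
\def\diam{\operatorname{diam}}
\def\RR{{\mathbb R}}

\begin{document}

\title{Dominated chain recurrent classes with singularities: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof, free of $C^2$ arguments, of the theorem of Bonatti, Gan and Yang that for $C^1$ generic
three-dimensional vector fields, a dominated chain recurrent class with a singularity and a periodic orbit is a
singular hyperbolic attractor or repeller.
\end{abstract}

\section{Introduction}

The conjectures of Palis \cite{Pal} ask for a description of typical dynamics beyond hyperbolicity. For vector
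fields, such a description must include the Lorenz attractor, in which regular recurrent orbits accumulate on a
singularity in a robust way. Morales, Pacifico and Pujals \cite{MPP} introduced singular hyperbolicity to
describe these sets. This paper concerns the passage from domination to singular hyperbolicity.

We first fix the terminology. Throughout, $M$ is a closed Riemannian manifold of dimension three and
${\cal X}^1(M)$ is the space of its $C^1$ vector fields. The flow of $X\in{\cal X}^1(M)$ is $\phi_t$, and
$\Phi_t=d\phi_t$. A \emph{critical element} is a singularity or a periodic orbit. The \emph{index} of a
hyperbolic singularity is the dimension of its stable manifold.

A continuous invariant splitting $T_CM=E\oplus F$ into non-zero bundles over a compact invariant set $C$ is
\emph{dominated} if there are $c,\lambda>0$ such that
$$\|\Phi_t|_{E(x)}\|\,\|\Phi_{-t}|_{F(\phi_t(x))}\|\le ce^{-\lambda t}\qquad(x\in C,\ t\ge0).$$
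The set $C$ is \emph{singular hyperbolic} if, for $X$ or for $-X$, it has such a splitting with $\dim E=1$ in
which, for suitable $c,\lambda>0$,
\begin{itemize}
\item $E$ is \emph{contracting}: $\|\Phi_t|_{E(x)}\|\le ce^{-\lambda t}$;
\item $F$ is \emph{area expanding}: $|\det\Phi_t|_{F(x)}|\ge c^{-1}e^{\lambda t}$.
\end{itemize}

An \emph{$\varepsilon$-chain} is a sequence $x_0,\dots,x_n$, $n\ge1$, with
$d(\phi_{t_i}(x_i),x_{i+1})<\varepsilon$ for some times $t_i\ge1$. A point $y$ is \emph{attainable} from $x$ if
there is an $\varepsilon$-chain from $x$ to $y$ for every $\varepsilon>0$. The \emph{chain recurrent class}
$C(\sigma)$ of a singularity $\sigma$ consists of the points that are attainable from $\sigma$ and from which
$\sigma$ is attainable. It is \emph{non-trivial} if $C(\sigma)\ne\{\sigma\}$.

An open set $U$ is \emph{trapping} if $\phi_t(\overline U)\subset U$ for all $t>0$. A compact invariant set $C$
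is \emph{transitive} if $C=\omega(z)$ for some $z\in C$, and is a \emph{quasi-attractor} if it has arbitrarily
small trapping neighborhoods. It is an \emph{attractor} if it is transitive and $C=\bigcap_{t\ge0}\phi_t(U)$ for
some trapping $U$. A \emph{repeller} is an attractor of $-X$. The \emph{basin} of $C$ is
$\{y:\omega(y)\subset C\}$.

Our purpose is to give a simpler proof of the following result.

\begin{theoremalph}[Bonatti--Gan--Yang \cite{BGY}]\label{A}
There is a dense $G_\delta$ set ${\cal G}\subset{\cal X}^1(M)$ with the following property. Let $X\in{\cal G}$
and let $C(\sigma)$ be the non-trivial chain recurrent class of a singularity $\sigma$. Suppose that
\begin{itemize}
\item $C(\sigma)$ contains a periodic orbit;
\item $C(\sigma)$ has a dominated splitting for $\Phi_t$.
\end{itemize}
Then $C(\sigma)$ is singular hyperbolic. It is an attractor if $\sigma$ has index $2$, and a repeller if
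$\sigma$ has index $1$.
\end{theoremalph}

Besides the usual $C^1$ perturbation lemmas, the proof in \cite{BGY} rests on three substantial results:
\begin{itemize}
\item the $C^2$ theorem of Pujals--Sambarino \cite{PS}, in the version for flows of Arroyo--Rodriguez Hertz
\cite{ARH}, which handles the non-singular subsets of the class;
\item a result of Gan--Yang \cite{GY}, based on estimates of Liao, which excludes singularities with negative
saddle value;
\item a theorem of Morales--Pacifico \cite{MP}, which turns the singular hyperbolic class into an attractor.
\end{itemize}
We use none of them, because we reverse the order of the argument. We show \emph{first} that the class is an
attractor. Then no sink can be close to it, and area expansion follows from the closing lemmas. The first step is
the following topological statement, which involves no genericity and no expansion.

\begin{theoremalph}\label{B}
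Let $X\in{\cal X}^1(M)$ and let $C$ be a transitive quasi-attractor containing a periodic orbit. Suppose that
\begin{itemize}
\item $C$ has a dominated splitting $E\oplus F$ with $\dim E=1$, $E$ contracting, and $X(x)\in F(x)$ for all
$x\in C$;
\item every critical element in $C$ lies in the interior of the basin of $C$.
\end{itemize}
Then $C$ is an attractor.
\end{theoremalph}

Some remarks on related work and on the origin of the ideas:
\begin{itemize}
\item Gan and Yang \cite{GY} removed the hypothesis on the periodic orbit from Theorem~\ref{A}. Their proof uses
Theorem~\ref{A}, and is used in turn by Crovisier and Yang \cite{CY} to prove the $C^1$ Palis conjecture in
dimension three. We do not reprove these extensions.
\item Gan, Xi, Yang and Zheng \cite{GXYZ} avoid the $C^2$ theory, by another method, in the complementary problem
of finding a periodic orbit in the class.
\item The proof of Theorem~\ref{B} is in the spirit of Dippolito's description of open saturated sets of
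codimension one foliations \cite{Dip}. It ends with the classical argument that boundary leaves are periodic
\cite{NP}.
\item The observation that a periodic orbit of the class is interior to the basin comes from \cite{BGY}. So does
the use of Ma\~n\'e's method \cite{Man} for creating sinks. Our treatment of the Dirac measure at a singularity
follows Shi, Gan and Wen \cite[Section 3]{SGW}.
\end{itemize}

\section{Preliminaries}

\subsection{Chain recurrence}\label{chain}

We use two standard facts. First, a compact invariant set that contains every point attainable from it is a
quasi-attractor \cite[Chapter II]{Con}. Note that a quasi-attractor contains the unstable manifolds of its
hyperbolic critical elements, since every trapping neighborhood does.

Second, if $\sigma$ is hyperbolic and $C(\sigma)$ is non-trivial, then $C(\sigma)$ meets both
$W^u(\sigma)\setminus\{\sigma\}$ and $W^s(\sigma)\setminus\{\sigma\}$. In particular $\sigma$ has index $1$ or
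$2$. Indeed, the $\varepsilon$-chains from $\sigma$ to another point of the class must leave a small ball around
$\sigma$. As $\varepsilon\to0$, their first exit points accumulate on a point of the class whose backward orbit
stays in the closed ball. For $W^s(\sigma)$, consider $-X$.

\subsection{Stable boxes}

Let $C$ be a quasi-attractor with a dominated splitting $E\oplus F$ such that $\dim E=1$, $E$ is contracting and
$X\in F$. The splitting extends to the maximal invariant set of a small trapping neighborhood, so the strong
stable manifold theorem applies in the following form (\cite[Sections 3 and 4]{AM1}; see \cite{AM2} for the
statement without transitivity).

\emph{On a neighborhood of $C$, the bundle $E$ extends to a continuous invariant line field $E^s$. It is tangent
to an invariant topological foliation by $C^1$ curves, whose local leaves are uniformly exponentially contracted
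by the flow.}

\begin{Lemma}\label{box}
Let $x\in C$ be a regular point and let $J$ be a $C^1$ arc through $x$, transverse to $E(x)\oplus\RR X(x)$. There
are $r\in(0,1/2]$ and a homeomorphism $h$ from $(-2,2)^3$ onto an open subset of $M$, with $h(0)=x$, such that
\begin{itemize}
\item $h(a,0,0)\in J$ and $h(a,b,s)=\phi_{rs}(h(a,b,0))$;
\item $\diam\phi_t\big(h(\{a\}\times(-2,2)\times\{s\})\big)\to0$ as $t\to+\infty$, uniformly in $a$ and $s$.
\end{itemize}
\end{Lemma}

\begin{proof}
Parametrize $J$ by arc length from $x$. Let $w_a$ be the stable leaf through $J(a)$, parametrized by arc length
from $J(a)$ with a continuous choice of direction. Put $h(a,b,s)=\phi_{rs}(w_{ra}(rb))$.

A local leaf, flowed for a short time, sweeps out a $C^1$ surface tangent to the continuous plane field
$E^s\oplus\RR X$. For small $r$ these surfaces are embedded and nearly flat, so each meets $J$ only once. By
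invariance of the foliation, two of them that intersect lie in a common slightly larger one. Hence $h$ is
injective, and it is open by invariance of domain.
\end{proof}

We call $h([-1,1]^3)$ a \emph{box} and the sets $h(\{a\}\times[-1,1]^2)$ its \emph{plaques}. All the points
$h(a,b,s)$ have the same $\omega$-limit set as $h(a,0,0)$. So the basin of $C$ meets the image of $h$ in a set of
the form $h(S\times(-2,2)^2)$, and the same is then true of the interior of the basin.

\subsection{Perturbation lemmas}

We need four classical tools. All perturbations are in the $C^1$ topology.

\begin{Lemma}[Connecting lemma \cite{Hay,WX}]\label{connect}
Let $z$ be a regular non-periodic point and ${\cal U}$ a neighborhood of $X$. There is $L>0$ such that, for every
neighborhood $\Delta$ of $\phi_{[0,L]}(z)$, some neighborhood $W$ of $z$ has the following property. If
$p,q\notin\Delta$, and the forward orbit of $p$ and the backward orbit of $q$ both meet $W$, then $q$ is on the
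forward orbit of $p$ for some $Y\in{\cal U}$ that equals $X$ outside $\Delta$.
\end{Lemma}

\begin{Lemma}[Connecting lemma for chains \cite{BC}; for flows see {\cite[Section 3.2]{GY}}]\label{chains}
Suppose that all critical elements of $X$ are hyperbolic and that $y$ is attainable from $x$. Given neighborhoods
$O$ of $x$ and $O'$ of $y$, there are vector fields arbitrarily close to $X$ with a forward orbit going from $O$
to $O'$.
\end{Lemma}

\begin{Lemma}[Ergodic closing lemma \cite{Man,Wen}]\label{ergodic}
Let $\mu$ be an invariant probability measure giving no mass to the singularities. For $\mu$-almost every $x$
there are $Y_n\to X$ and periodic points $p_n$ of $Y_n$, of periods $\tau_n$, such that
$\sup_{0\le t\le\tau_n}d(\phi^X_t(x),\phi^{Y_n}_t(p_n))\to0$.
\end{Lemma}

\begin{Lemma}[Franks' lemma; see \cite{BGV}]\label{franks}
For every neighborhood ${\cal U}$ of $X$ there are $\varepsilon>0$ and a neighborhood ${\cal V}$ of $X$ with the
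following property. If all Lyapunov exponents of a periodic orbit $P$ of $Y\in{\cal V}$ are less than
$\varepsilon$, then $P$ is a hyperbolic sink of some $Z\in{\cal U}$.
\end{Lemma}

For the last lemma one may take $Z=Y+\varepsilon\chi\nu$, where $\nu(x)$ is the vector from $x$ to the nearest
point of $P$ and $\chi$ is a cut-off to a thin tube around $P$. This perturbation has $C^1$ size $O(\varepsilon)$,
independently of $P$, and it lowers the transverse exponents by $\varepsilon$.

\subsection{Generic results}

Fix a countable basis of open sets of $M$. A \emph{separatrix} of a singularity $\sigma$ of index $2$ is one of
the two orbits in $W^u(\sigma)\setminus\{\sigma\}$.

\begin{Lemma}\label{generic}
There is a dense $G_\delta$ set ${\cal G}=-{\cal G}$ in ${\cal X}^1(M)$ such that every $X\in{\cal G}$ has the
following properties.
\begin{itemize}
\item[\rm(G1)] All critical elements are hyperbolic.
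\item[\rm(G2)] If $y$ is attainable from $x$, there are forward orbits of $X$ going from any neighborhood of $x$
to any neighborhood of $y$.
\item[\rm(G3)] If $X$ is a limit of vector fields having a hyperbolic periodic sink that meets a given basic open
set $O$, then $X$ has such a sink.
\item[\rm(G4)] The closure of each separatrix, as a function of the vector field, is continuous at $X$ in the
Hausdorff topology.
\end{itemize}
\end{Lemma}

\begin{proof}
(G1) is part of the Kupka--Smale theorem. For basic open sets $O$ and $O'$, the conditions ``some forward orbit
goes from $O$ to $O'$'' and ``some hyperbolic periodic sink meets $O$'' define open subsets of ${\cal X}^1(M)$.
A generic $X$ lies on the boundary of none of these countably many sets. This gives (G3) and, with
Lemma~\ref{chains}, also (G2). Compact parts of unstable manifolds vary continuously, so the closure of a
separatrix varies lower semicontinuously, hence continuously at generic $X$. Finally, intersect the resulting set
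with its image under $X\mapsto-X$.
\end{proof}

\section{The interior of the basin: Proof of Theorem~\ref{B}}

Let $B$ be the interior of the basin of $C$. It is open and invariant. The main point is to show that
$C\subset B$. Suppose on the contrary that
$$\Lambda=C\setminus B\neq\emptyset .$$
This set is compact and invariant, and contains no critical element. We will find one in it.

Fix a periodic orbit $\gamma\subset C$. Cover $\Lambda$ by the interiors of finitely many boxes
$U_i=h_i([-1,1]^3)$. Since $B\cap U_i$ is a union of plaques, each of its connected components has the form
$h_i(G\times[-1,1]^2)$, where $G$ is an interval. We call such a component a \emph{slab}, of \emph{width} $|G|$.
Choose three constants, in this order.
\begin{itemize}
\item Take $\ell>0$ such that $d(\gamma,\Lambda)>3\ell$ and every ball of radius $2\ell$ centered on $\Lambda$
lies in some $U_i$.
\item Take $T\ge2$ such that the image under $\phi_T$ of every stable arc $h_i(\{a\}\times[-1,1]\times\{s\})$
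has diameter less than $\ell/3$.
\item By uniform continuity of $\phi_T\circ h_i$, take $\delta>0$ such that, for all $i$, $s$ and intervals $G$,
\begin{equation}\label{thin}
|G|<\delta\quad\Longrightarrow\quad\diam\phi_T\big(h_i(G\times[-1,1]\times\{s\})\big)<\ell .
\end{equation}
\end{itemize}
A slab is \emph{wide} if its width is at least $\delta$. There are only finitely many wide slabs. Let
$K\subset B$ be the union of the wide slabs and of the compact set $\{y\in C:d(y,\Lambda)\ge\ell\}$.

Say that two points are \emph{linked} if they lie in a connected subset of $B$ of diameter less than $\ell$.
Outside $K$, linked points travel together.

\begin{Claim}\label{one}
If $y\in C\setminus K$ is linked to $y'$, then $\phi_T(y)$ is linked to $\phi_{T'}(y')$ for some
$T'\in[T-1,T+1]$.
\end{Claim}

\begin{proof}
Since $d(y,\Lambda)<\ell$, the connected set linking $y$ to $y'$ lies in some $U_i$, hence in a single slab
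$h_i(G\times[-1,1]^2)$. This slab contains $y\notin K$, so $|G|<\delta$. Write $y=h_i(a,b,s)$. For some
$\theta\in[-1,1]$, the point $\phi_\theta(y')$ lies with $y$ in the connected set
$Q=h_i(G\times[-1,1]\times\{s\})\subset B$. By \eqref{thin}, $\phi_T(Q)$ links $\phi_T(y)$ to
$\phi_{T+\theta}(y')$.
\end{proof}

Take $z\in C$ with $\omega(z)=C$. After moving $z$ along its orbit to a point near $\gamma$, we have $z\in K$.
Put $z_k=\phi_{kT}(z)$ for $k\ge0$.

\begin{Claim}\label{two}
There is $N$ such that, among any $N$ consecutive points $z_k$, at least one lies in $K$.
\end{Claim}

\begin{proof}
The set $K$ is covered by finitely many connected sets $P\subset B$ with $\diam\phi_T(P)<\ell$. To see this, cut
each wide slab along a fine grid, and cover the compact set $\{y\in C:d(y,\Lambda)\ge\ell\}$ by small balls.

If the claim fails then, since $z_0\in K$, there are indices $k_n$ with
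$$z_{k_n}\in K,\qquad z_{k_n+1},\dots,z_{k_n+n}\notin K .$$
Passing to a subsequence, we may assume that all the $z_{k_n}$ lie in the same $P$. Then the single point
$y'=z_{k_1+1}$ is linked to $z_{k_n+1}$ for every $n$.

For each $n$, repeated use of Claim~\ref{one} gives times $0=t_1<\dots<t_n$, with steps in $[T-1,T+1]$, such that
$\phi_{t_j}(y')$ is linked to $z_{k_n+j}$. In particular $d(\phi_{t_j}(y'),\Lambda)<2\ell$. Since $n$ is
arbitrary, the forward orbit of $y'$ comes within $2\ell$ of $\Lambda$ during every time interval of length
$T+1$. But $\omega(y')=C$ contains $\gamma$, so this orbit stays within $\ell$ of $\gamma$ for arbitrarily long
times. This contradicts $d(\gamma,\Lambda)>3\ell$.
\end{proof}

\begin{proof}[\bf End of the proof of Theorem~\ref{B}]
Since $\omega(z)=C$ and $\Lambda$ is invariant, some $x\in\Lambda$ is the limit of a subsequence of $(z_k)$.
Passing to the limit in Claim~\ref{two}, we get $\phi_{jT}(x)\in\overline K$ for infinitely many $j\ge0$. These
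points are not in $B$, so they lie in $\overline K\setminus K$, which is contained in the finitely many end
plaques of the wide slabs. Hence two of them, $w=\phi_{jT}(x)$ and $\phi_{j'T}(x)$ with $j'>j$, lie in the same
plaque.

It follows that $w$ and $\phi_\tau(w)$ lie on the same stable arc for some $\tau\ge(j'-j)T-1>0$. Thus
$d(\phi_t(w),\phi_{t+\tau}(w))\to0$ as $t\to+\infty$, and $\phi_\tau$ fixes every point of
$\omega(w)\subset\Lambda$. So $\Lambda$ contains a critical element. This contradiction proves $C\subset B$.

Now take a trapping neighborhood $U$ of $C$ with $\overline U\subset B$. Suppose that a point $y\notin C$ lies in
$\bigcap_{t\ge0}\phi_t(U)$, and take a trapping neighborhood $U'$ of $C$ that does not contain $y$. Then
$\alpha(y)$ is a non-empty compact invariant subset of $\overline U\setminus U'$. This is impossible, because
every point of $\overline U$ is attracted to $C$. Hence $C=\bigcap_{t\ge0}\phi_t(U)$.
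\end{proof}

\section{Dominated classes: Proof of Theorem~\ref{A}}

Let $X\in{\cal G}$, and let $C=C(\sigma)$ be a non-trivial class with a dominated splitting $E\oplus F$.
Replacing $X$ by $-X$ if necessary, we assume that {\bf $\sigma$ has index $2$}. The first lemma is well known
(compare \cite{MP,GY}); we include its proof.

\begin{Lemma}\label{dense}
The class $C$ is a quasi-attractor, and $\omega(z)=C$ for every $z\in W^u(\sigma)\setminus\{\sigma\}$.
\end{Lemma}

\begin{proof}
Let $\Gamma$ be a separatrix of $\sigma$ and let $z\in\Gamma$. We first show that every point $y$ attainable from
$z$ lies in $\overline\Gamma$. Suppose that $y\notin\overline\Gamma$. Apply Lemma~\ref{connect} at $z$ with
$p=\phi_{-1}(z)$, choosing $\Delta$ away from $y$ and from the closure of the backward orbit of $p$. By (G2),
there are points $q$ arbitrarily close to $y$ whose backward orbits meet $W$. So there are vector fields
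arbitrarily close to $X$ for which the continuation of $\Gamma$ passes arbitrarily close to $y$. This contradicts
(G4).

By Section~\ref{chain}, we may choose $\Gamma\subset C$. Every point attainable from $C$ is then attainable from
$z$, so it lies in $\overline\Gamma\subset C$. Thus $C=\overline\Gamma$ and $C$ is a quasi-attractor. In
particular $C$ contains the other separatrix $\Gamma'$, and $C=\overline{\Gamma'}$ for the same reason. Finally,
$\Gamma'\subset\overline\Gamma\setminus(\Gamma\cup\{\sigma\})\subset\omega(z)$, so $\omega(z)=C$. The roles of
$\Gamma$ and $\Gamma'$ are symmetric.
\end{proof}

\begin{Lemma}\label{split}
We have $X(x)\in F(x)$ for all $x\in C$, $\dim E=1$, and $E$ is contracting. Every singularity in $C$ has
index $2$.
\end{Lemma}

\begin{proof}
Since $C$ is connected, $E$ and $F$ have constant dimension. By domination, the line $E^u(\sigma)$ lies in
$F(\sigma)$. Let $z$ be on a separatrix of $\sigma$. The direction of $\Phi_{-t}X(z)=X(\phi_{-t}(z))$ tends to
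$E^u(\sigma)$ as $t\to+\infty$. If $X(z)\notin F(z)$, domination would force this direction to approach $E$
instead. So $X\in F$ along the separatrix, and by density $X\in F$ on $C$.

Every $F(x)$, $x\in C$, contains a vector $v\ne0$ whose forward orbit is bounded. If $x$ is regular, take
$v=X(x)$. If $x$ is a singularity, then $C$ contains a regular orbit in $W^s(x)$, along which $X/|X|$ accumulates
on a unit vector $v\in F(x)\cap E^s(x)$. In both cases, domination gives
$$\|\Phi_t|_{E(x)}\|\le ce^{-\lambda t}\,|\Phi_t(v)|/|v|\longrightarrow0 .$$
By compactness, $E$ is contracting. At a singularity $x\in C$, the space $E^s(x)$ has dimension at most $2$ and
contains $E(x)\oplus\RR v$. So $\dim E=1$ and $x$ has index $2$.
\end{proof}

In particular, Lemma~\ref{dense} applies to every singularity in $C$.

\begin{Lemma}\label{attractor}
If $C$ contains a periodic orbit, then $C$ is an attractor.
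\end{Lemma}

\begin{proof}
By Theorem~\ref{B}, it suffices to show that the interior $B$ of the basin contains every critical element
in $C$.

Let $P\subset C$ be a periodic orbit. It is hyperbolic, and it is not a sink because $C$ is transitive and
$C\neq P$. So $P$ is a saddle with stable direction $E$, and $W^u(P)\subset C$. Apply Lemma~\ref{box} at a point
of $P$, with $J\subset W^u(P)$ tangent to the unstable direction. Every plaque of the box meets $J\subset C$, so
the box lies in the basin. Hence $P\subset B$.

Let $\rho\in C$ be a singularity. Its two separatrices are dense in $C$, and $B$ meets $C$ by the previous
paragraph. Since $B$ is open and invariant, it contains both separatrices. Fix a point on each. The forward orbit
of a point close to $\rho$ either converges to $\rho$, or passes close to one of these two points and so enters
$B$. Hence $\rho\in B$.
\end{proof}

\begin{Lemma}\label{measure}
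For every ergodic probability measure $\mu$ on $C$, there are $Y_n\to X$ and periodic orbits $P_n$ of $Y_n$ whose
invariant probability measures $\mu_n$ converge weakly to $\mu$.
\end{Lemma}

\begin{proof}
If $\mu$ is carried by a periodic orbit, take $Y_n=X$. If $\mu$ is not carried by a critical element, apply
Lemma~\ref{ergodic} at a non-periodic point that is typical for Birkhoff's theorem. The periods $\tau_n$ tend to
infinity, so $\mu_n\to\mu$.

It remains to consider the Dirac measure at a singularity $\rho$. Take $p$ on a separatrix of $\rho$, and
$w\in C\cap W^s(\rho)\setminus\{\rho\}$. Since $\omega(p)=C$, the orbit of $p$ accumulates on $w$ and is not the
orbit of $w$. Apply Lemma~\ref{connect} at $w$ with $q=\phi_{L+1}(w)$, choosing $\Delta$ away from $\rho$, from
the backward orbit of $p$ and from the forward orbit of $q$. We obtain $Y$, as close to $X$ as we wish, for which
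$\rho$ has a homoclinic loop.

Fix a small flow box around a regular point $u$ of the loop. By the Hartman--Grobman theorem, $Y$ has a sequence
of orbit segments that go once around the loop and whose two endpoints tend to $u$. Their durations tend to
infinity, while the time they spend outside any given neighborhood of $\rho$ stays bounded. As the flow box is
fixed and the endpoints tend to $u$, these segments can be closed by perturbations in the flow box whose $C^1$
size tends to zero. The measures on the resulting periodic orbits converge to $\delta_\rho$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{A}]
Suppose that $C$ contains a periodic orbit. By Lemmas~\ref{split} and~\ref{attractor}, $C$ is an attractor,
$\dim E=1$ and $E$ is contracting. It remains to prove that $F$ is area expanding. If it is not, the usual
compactness argument for Birkhoff averages gives an ergodic measure $\mu$ on $C$ with
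$$\int\log|\det\Phi_1|_F|\,d\mu\le0 .$$
Fix a basic open set $O$, contained in the basin of $C$, with $\mu(O)>0$. Take $Y_n$, $P_n$ and $\mu_n$ from
Lemma~\ref{measure}. For large $n$, the orbit $P_n$ meets $O$.

Let ${\cal U}$ be any neighborhood of $X$, and let $\varepsilon$ be given by Lemma~\ref{franks}. By domination,
there is $c'>0$ such that $\|\wedge^2\Phi_t\|\le c'\,|\det\Phi_t|_F|$ on $C$ for all $t\ge0$. Fix an integer
$t\geq1$ with $\log c'<\varepsilon t$. Then $\int\log\|\wedge^2\Phi_t\|\,d\mu<\varepsilon t$, and therefore
$$\frac1t\int\log\|\wedge^2\Phi^{Y_n}_t\|\,d\mu_n<\varepsilon\qquad\text{for large }n.$$
By subadditivity, the left side is at least the sum of the two largest Lyapunov exponents of $P_n$. The flow
direction has exponent zero, so all exponents of $P_n$ are less than $\varepsilon$. By Lemma~\ref{franks}, some
$Z\in{\cal U}$ has a hyperbolic periodic sink that meets $O$.

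Since ${\cal U}$ is arbitrary, (G3) shows that $X$ itself has a periodic sink that meets $O$. This sink lies in
the basin of $C$, hence in $C$. That is impossible, because $C$ is transitive and is not a periodic orbit. So $F$
is area expanding, and $C$ is a singular hyperbolic attractor. If $\sigma$ has index $1$, the same conclusion for
$-X$ says that $C$ is a singular hyperbolic repeller.
\end{proof}

\begin{Remark}
Lemma~\ref{split} does not use the periodic orbit. It therefore also gives the second theorem of \cite{BGY}: for
generic $X$, a non-trivial dominated class of a singularity is partially hyperbolic.
\end{Remark}

\end{document}
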